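\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A simpler efficient approximation scheme for\\
the weighted Euclidean Minimum Latency Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted Minimum Latency Problem asks for a route from a depot that
minimizes the weighted sum of the customers' arrival times. Skachkov and
Dorn recently showed that its Euclidean version has a deterministic
efficient polynomial-time approximation scheme (EPTAS) in every fixed
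dimension. We give a short proof of this theorem from first principles.
Charging a penalty for omitted customers splits the problem into
independent instances with a constant number of deadlines. Each instance
is solved by concatenating sequences of customers along a quadtree.
The proof uses no initial approximation, no portals, no auxiliary
dimension, and no rounding of weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the weighted Minimum Latency Problem (MLP), or Traveling
Repairman Problem, consists of a root and $n$ customers with weights
$w_v\ge0$. A server leaves the root at unit speed and first reaches
customer $v$ at time $C_v$. We seek a route minimizing $\sum_v w_vC_v$
when the root and the customers are points of Euclidean space.

A quasi-polynomial-time approximation scheme in fixed dimension is due to
Arora and Karakostas~\cite{AK2003}. Sitters~\cite{Sitters2013,Sitters2021}
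reached polynomial time in the plane, with an exponent that grows
with $1/\eps$. Skachkov and Dorn~\cite{SD2026} removed this dependence
in all fixed dimensions. They distribute the customers among phases
using the constant-factor algorithm of Archer, Levin, and
Williamson~\cite{ALW2008}. They then lift the paths of each phase to
closed tours in $\R^{d+1}$, apply Arora's structure
theorem~\cite{Arora1998}, and run a dynamic program over portals,
pairings, and rounded weights. We reprove their theorem without
these tools.

\begin{theorem}[Skachkov and Dorn~\cite{SD2026}]\label{thm:main}
Fix an integer $d\ge1$. There is a deterministic algorithm that, given
$\eps>0$ and an instance of weighted MLP in $\R^d$, finds a route of
cost at most $(1+\eps)\OPT$ in $f_d(\eps)(n+1)^{O_d(1)}$ arithmetic
operations. On rational input of encoding length $\mathcal B$, it
takes $f_d(\eps)(n+\mathcal B+1)^{O_d(1)}$ bit operations.
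\end{theorem}

The references below give credit for ideas. No result from them is
used without proof.

\subsection{Proof overview: three transformations and a table}

\paragraph{1. Make the phases independent.}
We concatenate routes of geometrically increasing length, as
in~\cite{Blum1994,GK1998}. Following Sitters~\cite{Sitters2013}, we take
a large ratio, average over an offset, let every phase revisit earlier
customers, and cut each phase into a constant number of blocks with
deadlines. Sitters coordinates the phases by a dynamic program. Our
observation is that they need no coordination. Each phase sees all
customers and pays a penalty for those it omits, and this penalty covers
their wait for the next phase. The thresholds between phases are thinned
as in~\cite{SD2026}, so that their number does not depend on
$\mathcal B$.

\paragraph{2. Move the customers to a grid.}
A phase may miss its deadlines by a small fraction of its horizon.
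It can therefore be placed on an integer grid of polynomial size.

\paragraph{3. Bound the number of visits to a cell.}
We reorder each block so that it visits the customers of any quadtree
cell in a bounded number of runs. This is Arora's patching
argument~\cite{Arora1998}. We need only a statement about the order of
the customers, and this has a short proof that applies to open paths.

\medskip
The algorithm stores lists of customer sequences for each cell. Among
lists with nearly the same endpoints and lengths it keeps the cheapest,
in the manner of the classical knapsack scheme~\cite{IK1975}. Rounded
lengths were used as quadtree states by Monroe and Mount~\cite{MM2021}
and by van Wijland and Zhou~\cite{WZ2024}, in both cases together with
portals. Here one exchange argument controls the endpoints and the
lengths at once. The weights never enter a state.

Sections~\ref{sec:phases}--\ref{sec:runs} carry out the transformations,
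Section~\ref{sec:dp} solves one phase, and Section~\ref{sec:complete}
finishes the proof.

\section{Model and a problem with deadlines}\label{sec:model}

Place the root at the origin. Coordinates and weights are rational, and
customers may coincide. Customers at the root are served first at no
cost, so we assume that there are none and that $n\ge1$. Arithmetic
operations are $+,-,\times,/$ and comparisons.

A \emph{route} $P$ is a sequence of distinct customers, traversed along
straight segments starting from the root. Write $\len(P)$ for its length
and $C_v(P)>0$ for the arrival time at $v\in P$. A \emph{complete} route
contains all customers and has cost $F(P)=\sum_v w_vC_v(P)$. The least
such cost is $\OPT$. By the triangle inequality, keeping only the first
visits of a walk gives a route on which no customer is reached later.

A \emph{deadline instance} specifies in addition a horizon $T>0$, an
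integer $K\ge1$, and rational prices $p_1,\dots,p_K,p_\infty\ge0$.
A \emph{plan} is a route, not necessarily complete, cut into $K$
consecutive and possibly empty \emph{blocks} $B_1,\dots,B_K$. Customer
$v$ \emph{pays} $y_v=p_j$ if $v\in B_j$, and $y_v=p_\infty$ if $v$ is
omitted. The \emph{price} of the plan is $\sum_v w_vy_v$. The plan has
\emph{lateness at most $\sigma$} if
\begin{equation}\label{eq:late}
 \len(B_1\cdots B_j)\le jT/K+\sigma\qquad(1\le j\le K).
\end{equation}
It is \emph{punctual} if this holds with $\sigma=0$. It is \emph{good}
if its lateness is at most $T/K$ and no punctual plan has a smaller
price.

\section{Transformation 1: independent phases}\label{sec:phases}

We reduce MLP to finding good plans. Fix an integer $M\ge2$ and set
\[
 K=2^{M+1}M,\qquad
 A=\bigcup_{u}\bigl[\,\|u\|_\infty,\ 2^{M+1}dn\|u\|_\infty\bigr],
\]
where $u$ ranges over the customers. Put $t_0=0$, and let $t_{j+1}$ be
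the least element of $A\cap[2t_j,\infty)$ for as long as this set is
nonempty. Call $t_1,t_2,\dots$ the \emph{thresholds}. Each is at least
twice the previous one, so there are at most $n(M+2+\log_2(dn))$
of them.

For an \emph{offset} $s\in\{0,\dots,M-1\}$, let $T_1<\dots<T_k$ be the
thresholds $t_j$ with $j\equiv s\pmod M$, and put $T_0=0$. The ratio
$T_i/T_{i-1}$ may be huge, but no arrival time above $T_{i-1}$ is much
smaller than $T_i$.

\begin{lemma}\label{lem:gaps}
Let $C$ be the arrival time of a customer on any route. Then $C\le T_k$.
Moreover, if $1\le i\le k$ and $C>T_{i-1}$, then $T_i<2^MC$.
\end{lemma}
\begin{proof}
Among the customers reached by time $C$, let $u$ maximize
$\|u\|_\infty$. Then $\|u\|_\infty\le C\le2dn\|u\|_\infty$, so
$[C,2^MC]\subseteq A$. For $x\in\{C,2C,\dots,2^{M-1}C\}$, take the
largest $j\ge0$ with $t_j<x$. The number $\max\{x,2t_j\}$ lies in
$[x,2x)\subseteq A$, so $t_{j+1}$ exists and lies in $[x,2x)$.
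Hence $[C,2^MC)$ contains $M$ consecutive thresholds. One of them is
among $T_1,\dots,T_k$, and both claims follow.
\end{proof}

\emph{Phase $i$} is the deadline instance on all $n$ customers with
horizon $T_i$ and prices
\begin{equation}\label{eq:prices}
 p_j=\max\{0,\ (j-1)T_i/K-T_{i-1}\},\qquad p_\infty=9T_i .
\end{equation}
Let $P_i$ be any good plan for phase $i$, and let $\Phi_s$ be the sum of
the prices of $P_1,\dots,P_k$. Take an arbitrary complete route
$P_{k+1}$. Define the complete route $\pi_s$ by keeping the first
occurrence of each customer in $P_1P_2\cdots P_{k+1}$.

\begin{lemma}\label{lem:offset}
Some offset $s$ satisfies $\Phi_s\le(1+18/M)\OPT$.
\end{lemma}
\begin{proof}
Let $C_v^*$ be the arrival times on an optimal route. For phase $i$,
cut this route into blocks, with $B_j$ holding the customers such that
$(j-1)T_i/K<C_v^*\le jT_i/K$, and omit the customers with $C_v^*>T_i$.
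This plan is punctual, so its price is at least that of $P_i$. In it,
customer $v$ pays
\[
 0\ \text{ if }C_v^*\le T_{i-1},\qquad
 \text{at most }C_v^*\ \text{ if }T_{i-1}<C_v^*\le T_i,\qquad
 9T_i\ \text{ if }T_i<C_v^*.
\]
The middle case occurs once per offset, and each threshold is a horizon
for exactly one offset. Over all phases of all offsets, $v$ thus pays
at most
\[
 MC_v^*+9\sum_{j:\,t_j<C_v^*}t_j\le(M+18)C_v^*.
\]
Therefore $\sum_s\Phi_s\le(M+18)\OPT$.
\end{proof}

\begin{lemma}\label{lem:assembly}
Every offset $s$ satisfies $(1-1/M)F(\pi_s)\le\Phi_s$.
\end{lemma}
\begin{proof}
Fix a customer $v$. Let $y_{v,i}$ be its payment in $P_i$, and put
$y_{v,0}=y_{v,k+1}=0$. Let $P_i$ be the first route containing $v$, and
write $C=C_v(P_i)$. Then $y_{v,i-1}=9T_{i-1}$. We claim that
\begin{equation}\label{eq:own-phase}
 (1-1/M)\,C\le T_{i-1}+y_{v,i}.
\end{equation}
This is clear if $C\le T_{i-1}$. Otherwise Lemma~\ref{lem:gaps} gives
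$i\le k$ and $2T_i/K<C/M$. If $v$ lies in block $j$ of $P_i$, then
\eqref{eq:late} and \eqref{eq:prices} give
\[
 C\le(j+1)T_i/K\le y_{v,i}+T_{i-1}+2T_i/K\le y_{v,i}+T_{i-1}+C/M,
\]
which proves the claim.

For $h\le k$, following $P_h$ and returning to the root takes time at
most $2\len(P_h)\le4T_h$. Hence
$C_v(\pi_s)\le4(T_1+\dots+T_{i-1})+C\le8T_{i-1}+C$.
By~\eqref{eq:own-phase},
\[
 (1-1/M)\,C_v(\pi_s)\le9T_{i-1}+y_{v,i}=y_{v,i-1}+y_{v,i}.
\]
Multiply by $w_v$ and sum over $v$.
\end{proof}

\section{Transformation 2: integer locations}\label{sec:grid}

In this section and the next two we find a good plan for an arbitrary
deadline instance. Leaving the prices unchanged, scale the locations and
the horizon so that
\[
 T=7K\Delta,\qquad\text{where }\Delta=dn^2.
\]
The permitted lateness is now $7\Delta$. A customer with
$\|v\|_\infty>T$ belongs to no punctual plan, and we omit it from all
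plans. Move the other customers, one at a time, to distinct integer
points, changing each coordinate by at most $n$. This is possible
because each customer has at least $n$ points to choose from. The new
locations lie in $[-2T,2T]^d$.

To avoid square roots, put $\rho(u,v)=\lceil\|u-v\|_2\rceil$ for integer
points $u,v$. This is a metric, and $\rho(u,v)\le\|u-v\|_1$. For a route
$P$ at the new locations, let $\len'(P)$ be its Euclidean length and
$\len_\rho(P)$ its length under $\rho$, called its \emph{grid length}.
A route has at most $n$ edges. Moving the customers changes the length
of each by at most $2dn$, and rounding up adds at most one. Thus
\begin{equation}\label{eq:grid}
 |\len'(P)-\len(P)|\le2\Delta,\qquad
 \len'(P)\le\len_\rho(P)\le\len'(P)+\Delta .
\end{equation}
\emph{Grid lateness} is defined by~\eqref{eq:late} with $\len_\rho$ in
place of $\len$. The words punctual and good still refer to the
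original locations.

\section{Transformation 3: few runs in every cell}\label{sec:runs}

\subsection{The dissection}

Let $N=2^H$ be the power of two with $4T\le N<8T$. For a \emph{shift}
$\alpha\in\{0,\dots,N-1\}^d$, the \emph{top cell} is the cube
\[
 \prod_{i=1}^d\bigl[-2T-\alpha_i-\tfrac12,\ 2N-2T-\alpha_i-\tfrac12\bigr]
 \ \supseteq\ [-2T,2T]^d .
\]
Split it into $2^d$ equal children and continue down to unit cubes.
A cell of side $2^h$ has \emph{level} $h$, where $0\le h\le H+1$.
For every shift, the unit cells are centred at integer points.

A \emph{run} of a sequence in a set $Q$ is a maximal stretch of
consecutive terms that lie in $Q$. Deleting terms from the sequence
never increases the number of runs in $Q$.

\subsection{Reordering one block}

\begin{lemma}[Adapted from Arora~\cite{Arora1998}]\label{lem:patch}
Let $q\ge3$ be odd. Let $B$ be a sequence of distinct integer points of
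$[-2T,2T]^d$, forming a path of Euclidean length $\ell$. For each shift
$\alpha$, one can reorder $B$, keeping its first and last points, so
that it has at most $3dq^d$ runs in every cell and length at most
$\ell+e_\alpha$. Here $e_\alpha\ge0$, and
$\E[e_\alpha]\le16d^2\ell/q$ for a uniformly random shift.
\end{lemma}
\begin{proof}
Assume that $B$ has at least two points, view it as a path graph, and
put $g=q^d$. Call the hyperplanes $x_i\in\mathbb Z+\frac12$
\emph{walls}. An edge $uv$ crosses $\|u-v\|_1$ walls. Take simultaneous
crossings in any fixed order, so that each crossing leads from one unit
cell to another through their common facet. At each crossing, subdivide
the edge by two nodes located at the crossing point, one
\emph{belonging} to each of the two cells. The edge of length zero
between them is a \emph{bridge} of the wall crossed. There are at most
$d\ell$ bridges. A point of $B$ belongs to its own unit cell, and a node
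belonging to a cell also belongs to the ancestors of that cell.

\emph{Merging bridges.}
Perform rounds $h=0,\dots,H$. In round $h$, while two cells $Q,Q'$ of
level $h$ are joined by at least $g$ bridges, do the following
\emph{merge}. Delete $g$ of these bridges. Create one new bridge at the
centre of the common facet, with two new end nodes. These belong to $Q$
and $Q'$ respectively, and to no smaller cell. On the side of $Q$,
arrange the ends of the $g$ deleted bridges and of the new bridge in a
row. Join neighbours in the row alternately by one edge and by two
parallel edges, starting with one edge. Do the same on the side of $Q'$.

Since $g$ is odd, every node in a row receives one or three edges.
It has also lost or gained one bridge. So the graph stays connected, and
the two ends of $B$ remain its only nodes of odd degree. After round
$H$, take an Euler trail from the first point of $B$ to the last, and
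delete all added nodes from it. The points of $B$ still have degree at
most two, so each appears once. This reordering has length at most
$\ell+e_\alpha$, where $e_\alpha$ is the total length added by merges.

\emph{Number of runs.}
The top cell has one run. Let $X$ be the set of nodes belonging to a
cell of level $h\le H$. No node joins $X$ after round $h$. At the end of
that round the only edges leaving $X$ are bridges, at most $g-1$ on each
of the $2d$ facets. Later, a node of $X$ receives edges only if it is an
end of one of these bridges and that bridge is deleted. It then receives
at most three. So at most $6d(g-1)$ edges leave $X$ in the final graph,
and the trail has at most $1+3d(g-1)\le3dg$ runs in $X$.

\emph{Length of one merge.}
To choose the row, divide $Q$ into $g$ subcubes of side $2^h/q$. List
them in snake order, so that consecutive subcubes touch, and sort the
$g+1$ nodes accordingly. Two nodes whose subcubes are $j$ places apart
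are within distance $(j+1)d2^h/q$. The row therefore has length at most
$2gd2^h/q$. With doubled edges and two sides, a merge in round $h$ adds
at most $8gd2^h/q$.

\emph{Expected length.}
Fix a wall with $b$ initial bridges, perpendicular to axis $i$, and fix
all coordinates of $\alpha$ except $\alpha_i$. Call the wall
\emph{active} in round $h$ if it contains facets of cells of level $h$.
This happens for one residue of $\alpha_i$ modulo $2^h$, hence with
probability $2^{-h}$, and the wall is then active in all earlier rounds.
The way these facets tile the wall does not depend on $\alpha_i$.
Merges on other walls do not affect its bridges. Finally, the number of
bridges on a facet at the start of a round determines the number of
merges there and the number of bridges left.

By induction on $h$, the number of merges on the wall in round $h$
is thus the same number $\mu_h$ for all $\alpha_i$ that make it active
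in that round. Some $\alpha_i$ makes it active in every round, and each
merge lowers the number of bridges by $g-1$. Hence
$\sum_h\mu_h\le b/(g-1)\le2b/g$. The expected length added on this wall
is at most
\[
 \sum_{h=0}^H2^{-h}\mu_h\cdot\frac{8gd2^h}{q}\le\frac{16db}{q}.
\]
Summing over the walls gives $\E[e_\alpha]\le16d^2\ell/q$.
\end{proof}

\subsection{Reordering a plan}

Set $q=224d^2K+1$ and $r=3dq^dK$. The \emph{runs of a plan} in a cell
are the runs of its individual blocks. A plan is \emph{light} for a
shift if it has at most $r$ runs in every cell.

\begin{lemma}\label{lem:light}
For every punctual plan, some shift admits a light plan of the same
price with grid lateness at most $4\Delta$.
\end{lemma}
\begin{proof}
At the new locations the blocks have total Euclidean length at most
$T+2\Delta\le14K\Delta$. Apply Lemma~\ref{lem:patch} to all blocks with
one random shift. Their terms $e_\alpha$ have expected sum at most
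$16d^2\cdot14K\Delta/q\le\Delta$, so for some shift the sum is at most
$\Delta$. Every customer stays in its block, and the edge leading into
each block is unchanged. By~\eqref{eq:grid}, the length of
$B_1\cdots B_j$ grows by at most $2\Delta$ from moving the customers,
$\Delta$ from reordering, and $\Delta$ from passing to $\rho$.
\end{proof}

\section{Computing a good plan}\label{sec:dp}

\subsection{States and tables}

Fix a shift and put $m=266\,d\,2^drK(H+1)$. A \emph{piece} in a cell $Q$
is a nonempty sequence of customers of $Q$ with a label in
$\{1,\dots,K\}$. Its grid length is measured from its first customer to
its last. A \emph{partial plan} in $Q$ is a list of at most $r$ pieces
in which no customer occurs twice. Its price is $\sum_{v\in Q}w_vy_v$,
where $y_v=p_j$ if $v$ lies on a piece with label $j$, and
$y_v=p_\infty$ if $v$ lies on no piece. The \emph{trace} of a plan in
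$Q$ is the list of its runs in $Q$, in order of travel, each labelled by
its block.

Let $Q$ have level $h$. The \emph{state} of a partial plan in $Q$
records, for each piece in turn,
\begin{enumerate}[leftmargin=*,itemsep=2pt]
 \item its label,
 \item the integer vectors $\lfloor mu/2^h\rfloor$ and
       $\lfloor mv/2^h\rfloor$, where $u$ and $v$ are its first and last
       points,
 \item which of the sets $\{0\}$ and
       $\bigl[(1+\frac1m)^j,(1+\frac1m)^{j+1}\bigr)$, $j\ge0$, contains
       its grid length.
\end{enumerate}
We compute a table of partial plans for every cell, from the bottom up.

\paragraph{Unit cells.}
The table contains the empty list. If the cell holds a customer, the
table also contains the $K$ lists formed by that customer with one of
the $K$ labels.

\paragraph{Larger cells.}
Choose one entry from the table of each child, list all their pieces in
any order, and concatenate some neighbouring pieces with equal labels.
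Every resulting list of at most $r$ pieces is a \emph{candidate}.
Generate all candidates, and store a cheapest one for each state
that occurs.

\begin{lemma}\label{lem:dp}
Let $P$ be a light plan with grid lateness at most $4\Delta$. The table
of the top cell contains the trace of a plan that has grid lateness at
most $5\Delta$ and is no more expensive than $P$.
\end{lemma}
\begin{proof}
For $h=0,\dots,H+1$ we construct a plan $P^h$, no more expensive than
$P$, such that
\begin{enumerate}[label=(\roman*),itemsep=2pt]
 \item its trace in each cell of level $h$ is in the table of that cell,
 \item it has at most $r$ runs in each cell of level at least $h$,
 \item its grid lateness is at most $4\Delta+h\Delta/(H+1)$.
\end{enumerate}
Take $P^0=P$, and suppose that $P^{h-1}$ is given. Its runs in a cell of
level $h$ are concatenations of its runs in the children. By (i) and
(ii), its trace in that cell is a candidate. So the table holds a
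partial plan with the same state and no larger price. In all cells of
level $h$ at once, replace each run by the corresponding piece of this
stored partial plan. Call the result $P^h$.

No customer occurs twice in $P^h$, since different cells of level $h$
have no customer in common. The price has not increased, since it is a
sum over these cells plus a constant for the customers omitted in
Section~\ref{sec:grid}. Each block passes through the same sequence of
cells of level $h$ as before. This gives (i) and (ii).

For (iii), we first count the replaced runs. The plan $P^{h-1}$ has grid
length, and hence Euclidean length, at most $T+5\Delta\le2T$. Since
$2^h<16T$, its path can be cut into at most
$\lceil2T/2^h\rceil\le18T/2^h$ arcs of length at most $2^h$. The
customers on one arc lie in at most $2^d$ cells of level $h$. So at most
$18\cdot2^drT/2^h$ runs are replaced.

Because the states agree, the grid length of each run grows by a factor
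of at most $1+1/m$. Each of its two ends moves by less than $2^h/m$ in
every coordinate, hence by at most $d2^h/m$ in the metric $\rho$.
By the triangle inequality, the grid length of any prefix
$B_1\cdots B_j$ grows by at most
\[
 \frac{2T}{m}+\frac{18\cdot2^drT}{2^h}\cdot\frac{2d2^h}{m}
 \le\frac{38\,d\,2^drT}{m}=\frac{\Delta}{H+1}.
\]
This proves (iii), and $P^{H+1}$ is the required plan.
\end{proof}

\subsection{Running time}\label{sec:time}

Put $\lambda=\ln(n+2)$. The number $r$ depends only on $d$ and $K$,
while $N=O_{d,K}(n^2)$ and $m=O_{d,K}(\lambda)$. A piece has $K$
possible labels, and each of its two rounded ends has at most $(m+1)^d$
possible values. Its grid length is an integer not exceeding $4dnT$, so
there are $O_{d,K}(\lambda^2)$ length classes. A table therefore has
$O_{d,K}(\lambda^{(2d+2)r})$ entries.

One choice of entries from the children supplies at most $2^dr$ pieces
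and yields $O_{d,K}(1)$ candidates. A cell thus has
$O_{d,K}(\lambda^a)$ candidates, where $a=2^d(2d+2)r$.
As in~\cite{SD2026}, a power of a logarithm does not affect the
exponent of $n$:
\[
 \lambda^a\le a!\,e^\lambda=a!\,(n+2).
\]
The new coordinates, the values of $\rho$, and the entries of a state
are integers of absolute value $O_{d,K}(n^3)$. Each can be found by
trying the values in turn, comparing squares in the case of $\rho$.
Evaluating a candidate and updating the table thus takes
$O_{d,K}(n^{O(1)})$ operations, with an absolute constant in the
exponent. There are $N^d$ shifts and $O_d(N^d)$ cells per shift, so all
tables take $O_{d,K}(n^{4d+O(1)})$ operations.

\subsection{Returning to the original locations}

\begin{theorem}\label{thm:local}
A good plan for any deadline instance in $\R^d$ can be found
deterministically in $O_{d,K}(n^{4d+O(1)})$ arithmetic operations.
\end{theorem}
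\begin{proof}
Compute the tables for all shifts. The trace of a plan in the top cell
is the list of its nonempty blocks. So each entry of a top table with
strictly increasing labels describes a plan. Among these plans, return a
cheapest one with grid lateness at most $5\Delta$.

The empty plan is punctual, so there is a cheapest punctual plan.
Applying Lemmas~\ref{lem:light} and~\ref{lem:dp} to it shows that the
output exists and has no larger price. By~\eqref{eq:grid}, the lateness
of the output at the original locations is at most
$5\Delta+2\Delta=T/K$. The operations were counted in
Section~\ref{sec:time}.
\end{proof}

\section{The complete scheme}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\lceil19/\eps\rceil+1$. For every phase of every offset, compute
a good plan by Theorem~\ref{thm:local}. Choose the offset $s$ minimizing
the rational number $\Phi_s$, and return $\pi_s$.
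Lemmas~\ref{lem:offset} and~\ref{lem:assembly} give
\[
 F(\pi_s)\le\frac{1+18/M}{1-1/M}\OPT
 =\Bigl(1+\frac{19}{M-1}\Bigr)\OPT\le(1+\eps)\OPT .
\]
There is one phase per threshold, so at most $n(M+2+\log_2(dn))$ phases
in all, and $K$ depends only on $\eps$. The algorithm therefore uses
$f_d(\eps)(n+1)^{4d+O(1)}$ arithmetic operations.

It remains to bound the sizes of the numbers. Each threshold is either
twice the previous one or the left end of an interval defining $A$. So
it equals $2^j\|u\|_\infty$ for a customer $u$ and some $j$ not
exceeding the number of thresholds. The grid data and the powers
$(1+1/m)^j$ used in states have $O_{d,K}(\lambda^3)$ bits. The remaining
numbers are scaled coordinates, prices, and sums of prices multiplied by
weights. Each is given by a formula of size $f_d(\eps)n^{O(1)}$ in the
input numbers, the thresholds, and the grid data. All numbers thus have
$f_d(\eps)(n+\mathcal B+1)^{O(1)}$ bits, which gives the bound on bit
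operations.
\end{proof}

\section*{Use of AI tools}
This paper, including its proofs, was written by an AI system,
Claude (Anthropic).

\end{document}
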